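\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Derlog}{Derlog}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
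\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Free Divisors and Products of Maximal Minors]
{Free Divisors, Gale Duality and Products of Maximal Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the product of the maximal minors of a generic $m\times n$
matrix, $m<n$, defines a free divisor if and only if $m\le 2$ or $n=m+1$.
This answers a question of Yim for all sizes and proves a conjecture of
Janasz. For $n=m+2$ we find the minimal free resolution of the module of
logarithmic vector fields, which has length $m-2$. The proof splits the
logarithmic tangent bundle of the Pl\"ucker divisor on the Grassmannian of
$2$--planes, and then pulls the summands back through Gale duality.

We also determine all subcollections of maximal minors whose product is free,
for $2\times n$ matrices and for $m\times(m+2)$ matrices. In both cases the
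answer is an explicit class of chordal graphs. As a further consequence, the
product of the minors of all sizes of a generic $p\times q$ matrix is free
exactly when $\min(p,q)\le 2$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the freeness, in the sense of Saito \cite{Sa}, of unions
of determinantal hypersurfaces. Let $M_{m,n}$ be the space of $m\times n$
complex matrices, with $m<n$, and let $R$ be its coordinate ring. An
$m$--element subset $I\subset[n]=\{1,\dots,n\}$ determines a maximal minor
$\Delta_I$, and a collection $\cF$ of such subsets determines the polynomial
$$ f_{\cF}\,=\,\prod_{I\in\cF}\Delta_I . $$
We write $f_{m,n}$ when $\cF$ consists of all the $m$--element subsets. The
polynomial $f_\cF$ is \emph{free} if the module $\Derlog(f_\cF)$ of vector
fields tangent to its zero set is a free $R$--module.

For $m\ge2$ a single minor is not free, but suitable products of minors are.
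Buchweitz--Mond \cite{BM} obtained $f_{m,m+1}$ as a linear free divisor from
a quiver representation. Granger--Mond--Nieto-Reyes--Schulze \cite{GMNS}
found other linear free divisors given by incomplete collections of maximal
minors. Yim \cite[Theorem 3.3]{Y} proved that $f_{2,n}$ is free for all
$n\ge3$, and asked whether $f_{m,n}$ is free for $n>m>2$
\cite[Question 3.4]{Y}. Recently Janasz \cite{J} showed by computer-assisted
calculations that the answer is negative for the four sizes $3\times5$,
$3\times6$, $4\times6$ and $5\times7$. He conjectured that $f_{m,n}$ is free
only if $m\le2$ or $n=m+1$. We prove this conjecture in
Theorem~\ref{ThmMain}.

The essential case is $n=m+2$. As Janasz observed, Gale duality and Yim's
theorem show that $f_{m,m+2}$ is free at every matrix of rank $m$. Hence a
failure of freeness can only occur where the rank drops, and there the Gale
transform is undefined. To reach these points we replace local freeness by a
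global description of the logarithmic tangent bundle. If $D$ is the union of
the Pl\"ucker coordinate hyperplane sections of $\Gr(2,n)$, $n\ge4$, and
$\cU$ is the tautological bundle, then
\begin{equation}
\label{Eqn0.1}
T_{\Gr(2,n)}(-\log D)\;\simeq\;\cO^{\,n-1}\,\oplus\,
\big(\Sym^{n-4}\cU^*\big)(2-n).
\end{equation}
The bundle $\cU^*$ becomes trivial on the space of $2\times n$ matrices. On
the space of $m\times(m+2)$ matrices it becomes instead the cokernel $C$ of
the transposed generic matrix. This leads to the formula
\begin{equation}
\label{Eqn0.2}
\Derlog(f_{m,m+2})\;\simeq\;R(-1)^{m^2+m+1}\,\oplus\,
\big(\Sym^{m-2}C\big)(-m^2-1)
\end{equation}
of Theorem~\ref{ThmRes}. It gives the minimal free resolution and the
projective dimension at every point. For $m=3$ it recovers the resolution
computed in \cite[Theorem B]{J}.

The method applies as well to incomplete collections. For $2\times n$ matrices
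these are indexed by graphs on $n$ vertices, and they are the determinantal
analogs of graphic hyperplane arrangements. By Stanley \cite{St} and
Edelman--Reiner \cite{ER}, a graphic arrangement is free exactly when the
graph is chordal. Yim \cite[Theorem 3.5]{Y} proved that chordality remains
necessary in the determinantal case. In \S\ref{S:graphs} we show that two
further conditions on the graph make it necessary and sufficient
(Theorem~\ref{ThmGraph}). Collections of maximal minors of an $m\times(m+2)$
matrix are also indexed by graphs, and some $3\times5$ examples were computed
by Janasz--Wi\'sniewska \cite{JW}. We classify the free ones for every $m$ in
\S\ref{S:dualgraphs} (Theorem~\ref{ThmDual}).

Thus all free products of maximal minors are determined when
$\min(m,n-m)\le2$. For the other sizes we settle the complete collection and
give an obstruction for incomplete ones, but we do not classify the latter.
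None of the proofs uses computer calculation.

\section{Outline of the Method}
\label{S:outline}

We first explain how one vector bundle governs two different spaces of
matrices, and then follow the argument in the smallest nonfree case.

\subsection{Two Matrix Spaces over One Grassmannian}
Let $n=m+2$. A $2\times n$ matrix of rank $2$ determines a point of
$\Gr(2,n)$ by its row space. An $m\times n$ matrix of rank $m$ determines one
by its kernel. The Pl\"ucker hyperplane section with index $\{i,j\}$ pulls back
to the zero set of $\Delta_{\{i,j\}}$ in the first space, and to that of
$\Delta_{[n]\setminus\{i,j\}}$ in the second.

Suppose that a product of $2\times2$ minors is free. Then a basis of its
logarithmic vector fields can be chosen to span a representation of $\GL_2$.
After we divide by the fields tangent to the $\GL_2$--orbits, each irreducible
summand descends to a twist of some $\Sym^k\cU^*$. On $M_{m,n}$ it gives the
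module $\Sym^kC$, which is free only for $k=0$. So we must find the
representation spanned by a basis, and not only the degrees of its members.

The passage between the two spaces is the castling transformation of
prehomogeneous vector spaces. It was applied to linear free divisors by
Granger--Mond--Schulze \cite{GMS}, and a related lifting construction was
given by Buchweitz--Pike \cite{BP}.

\subsection{$3\times5$ Matrices}
The module $\Derlog(f_{2,5})$ has a basis made of the four fields of $\fgl_2$,
four more fields which rescale columns, and two fields of degree $5$. The last
two span the standard representation of $\SL_2$. The bundle on $\Gr(2,5)$ is
therefore $\cO^4\oplus\cU^*(-3)$. Pulling back to $M_{3,5}$ and restoring the
nine fields of $\fgl_3$ gives
$$ \Derlog(f_{3,5})\;\simeq\;R(-1)^{13}\oplus
\coker\big(R(-11)^3\to R(-10)^5\big). $$
The map is the transposed generic matrix, so this module fails to be free
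wherever that matrix has rank less than $3$.

The general argument has three steps.
\begin{itemize}
\item In \S\ref{S:two} we describe the logarithmic vector fields for $2\times n$
matrices by one congruence for each edge of the graph, and solve these
congruences on complete graphs.
\item In \S\ref{S:graphs} we glue the solutions and identify the obstructions
to freeness.
\item In \S\ref{S:gale} we descend to the Grassmannian and pull back to
$M_{m,m+2}$. The results are applied in \S\ref{S:main} and
\S\ref{S:dualgraphs}.
\end{itemize}

\section{Logarithmic Vector Fields for Products of Minors}
\label{S:prelim}

For a reduced polynomial $f$ on $\C^N$, let $\Derlog(f)$ be the module of
polynomial vector fields $\delta$ with $\delta(f)\in(f)$. Equivalently,
$\delta(g)\in(g)$ for each irreducible factor $g$ of $f$. This module is
reflexive. The \emph{degree} of a homogeneous vector field is the degree of its
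coefficients, and $R(-d)$ is the free module on one generator of degree $d$.

We use the following standard facts. Freeness at a point is an open condition.
It is unaffected by multiplying $f$ by a unit, and it is both preserved and
detected by pull-back under a smooth morphism. A homogeneous $f$ is free at the
origin if and only if the graded module $\Derlog(f)$ is free. For homogeneous
$f$, Saito's criterion \cite{Sa} says that $N$ homogeneous logarithmic fields
form a basis if and only if they are independent over the polynomial ring and
their degrees sum to $\deg f$.

We denote the columns of the generic matrix by $v_1,\dots,v_n$. A vector field
is written $\delta=(\delta_1,\dots,\delta_n)$, where
$\delta_j=\delta(v_j)\in R^m$. Two kinds of linear fields are logarithmic for
every $f_\cF$. These are the fields $(Av_1,\dots,Av_n)$ for $A\in\fgl_m$, and
the \emph{column Euler fields} $e_j=(0,\dots,v_j,\dots,0)$.

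\begin{Lemma}
\label{LemDeg}
Suppose that every column belongs to some $I\in\cF$, and that $f_\cF$ is free.
Then $|\cF|\ge n$, and if $|\cF|=n$ there is a basis of linear fields. Any
$\C$--linearly independent set of linear logarithmic fields is part of a
homogeneous basis.
\end{Lemma}

\begin{proof}
If $\delta$ is a constant logarithmic field, then $\delta(\Delta_I)$ has degree
$m-1$, so it is zero for all $I\in\cF$. The partial derivatives of a
determinant are linearly independent, so $\delta_j=0$ for $j\in I$. Hence
$\delta=0$. The $mn$ members of a homogeneous basis therefore have positive
degrees, whose sum is $m|\cF|$. The last assertion follows from the graded
Nakayama lemma, because the module is zero below degree $1$.
\end{proof}

\begin{Example}
\label{ExBM}
Let $n=m+1$. An element of $\fsl_m$ which has $m+1$ eigenvectors in general
position is zero. Hence a basis of $\fsl_m$ and $e_1,\dots,e_{m+1}$ give
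$m(m+1)$ linear fields which are independent over $R$. By Saito's criterion
they form a basis of $\Derlog(f_{m,m+1})$. This is the example of \cite{BM}.
For $m\ge2$ no nonempty proper subcollection is free, as we see by applying
Lemma~\ref{LemDeg} to the columns which occur in it.
\end{Example}

\section{Vector Fields for $2\times n$ Matrices}
\label{S:two}

In this section and the next we take $m=2$ and write $S$ for the coordinate
ring. Let $V=\C^2$ and $[u,v]=\det(u,v)$, so that $\Delta_{ij}=[v_i,v_j]$. Let
$\fm_i\subset S$ be the ideal generated by the entries $x_i,y_i$ of $v_i$. For
a simple graph $G$ on $[n]$, let $f_G$ be the product of the $\Delta_{ij}$ over
the edges of $G$.

\subsection{A Congruence for Each Edge}
To a vector field $\delta$ we attach the polynomials
$a_i=[v_i,\delta_i]\in\fm_i$. They may be prescribed arbitrarily in the ideals
$\fm_i$, and they determine $\delta$ up to an $S$--linear combination of the
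$e_i$. The substitution $v_i=tv_j$ parametrizes a dense subset of
$\{\Delta_{ij}=0\}$, and after this substitution
$$ t\,\delta(\Delta_{ij})\,=\,t\,[\delta_i,v_j]+t\,[v_i,\delta_j]
\,=\,-a_i+t^2a_j . $$
Thus $\delta$ is tangent to $\{\Delta_{ij}=0\}$ if and only if
\begin{equation}
\label{EqnEdge}
a_i\,=\,t^2a_j\qquad\text{whenever } v_i=tv_j .
\end{equation}
This condition is symmetric in $i$ and $j$. When $a_j=0$ it says that
$\Delta_{ij}$ divides $a_i$.

\begin{Definition}
Let $H$ be a graph whose vertices lie in $[n]$. We let $\cA(H)$ be the
$S$--module of tuples $(a_i)$, indexed by the vertices of $H$, with
$a_i\in\fm_i$ and with \eqref{EqnEdge} holding for every edge. We let
$\cB(H)\subset\cA(H)$ be the submodule on which $a_i\in\fm_i^2$ for all $i$.
\end{Definition}

We give a tuple of polynomials of degree $d+1$ the degree $d$. Then there is an
exact sequence of graded $\SL_2$--equivariant modules
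\begin{equation}
\label{EqnA}
0\longrightarrow\bigoplus_{i=1}^nS\,e_i\longrightarrow\Derlog(f_G)
\longrightarrow\cA(G)\longrightarrow0 .
\end{equation}

\begin{Lemma}
\label{LemTwo}
If $a\in\cA(H)$ and the vertex $i$ has at least two neighbors in $H$, then
$a_i\in\fm_i^2$.
\end{Lemma}

\begin{proof}
By \eqref{EqnEdge}, the part of $a_i$ which is linear in $v_i$ vanishes at
$v_i=v_j$ for each neighbor $j$. Two such vectors are generically independent,
so this part is zero.
\end{proof}

\subsection{Complete Graphs}
Let $\cQ=S\otimes\Sym^2V^*$ be the module of binary quadratic forms with
coefficients in $S$. For every $H$ there is an evaluation map
$$ \ev_H\colon\cQ\to\cB(H),\qquad Q\mapsto (Q(v_i))_i . $$
Each $Q$ can be written uniquely as $Q(v)=[v,Av]$ with $A\in S\otimes\fsl_2$.
We put $\xi_Q=(Av_1,\dots,Av_n)$. This field maps to $\ev_G(Q)$ in
\eqref{EqnA}.

\begin{Proposition}
\label{PropClique}
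Let $K$ be the complete graph on $\{1,\dots,k\}$.
\begin{enumerate}
\item If $k\le3$, then $\ev_K$ is surjective. Its kernel is the free module
$[v_1,\cdot\,]\,(S\otimes V^*)$ for $k=1$, the free module
$S\,[v_1,\cdot\,][v_2,\cdot\,]$ for $k=2$, and zero for $k=3$.
\item If $k\ge4$, then $\cB(K)=\ev_K(\cQ)\oplus(S\otimes\Phi)$. Here
$\Phi\simeq\Sym^{k-4}V$ is a representation of $\SL_2$ consisting of tuples of
degree $k+1$ with $a_1=a_2=a_3=0$.
\end{enumerate}
\end{Proposition}

\begin{Remark}
Part (2) is a form of Yim's theorem \cite[Theorem 3.3]{Y}, which gives a basis
with these degrees. We include a proof because we need the action of $\SL_2$.
\end{Remark}

\begin{proof}[Proof of Proposition~\ref{PropClique}]
For (1), surjectivity is clear when $k=1$. For $k=2,3$ we may assume by
induction that $a_1=\dots=a_{k-1}=0$. If $k=2$, then $a_2=\Delta_{12}\,g$, and
$g\in\fm_2$ because $a_2\in\fm_2^2$. So $g=\ell(v_2)$ for some
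$\ell\in S\otimes V^*$, and we take $Q=[v_1,\cdot\,]\,\ell$. If $k=3$, then
$a_3=\Delta_{13}\Delta_{23}\,g$, and we take
$Q=g\,[v_1,\cdot\,][v_2,\cdot\,]$. By Gauss's lemma, a binary form over $S$
which vanishes at $v_i$ is divisible by $[v_i,\cdot\,]$. This gives the kernels.

For (2), let $\ell\in V^*$ and define a tuple $\varphi_\ell$ by
$a_1=a_2=a_3=0$ and
$$ a_j\,=\,\Delta_{1j}\Delta_{2j}\Delta_{3j}
\prod_{4\le s\le k,\ s\ne j}\ell(v_s),\qquad 4\le j\le k . $$
Condition \eqref{EqnEdge} clearly holds for edges meeting $\{1,2,3\}$. Let
$i,j\ge4$ and $v_i=tv_j$. Then $a_i$ and $a_j$ are respectively $t^3$ and $t$
times the same polynomial, so \eqref{EqnEdge} holds for this edge too. As
$\varphi_\ell$ is homogeneous of degree $k-4$ in $\ell$, it defines an
$\SL_2$--equivariant linear map $\Sym^{k-4}V^*\to\cB(K)$. Let $\Phi$ be the
image.

Take $\ell=x+\lambda y$. Then $\Phi$ is spanned by the $k-3$ coefficients of
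$\varphi_\ell$ as a polynomial in $\lambda$. These are independent over $S$,
because the $k-3$ polynomials $\prod_{s\ne j}(x_s+\lambda y_s)$ in $\lambda$
are independent by Lagrange interpolation. Lift the coefficients to vector
fields of degree $k+1$ on $M_{2,k}$, and adjoin $e_1,\dots,e_k$ and a basis of
$\fsl_2$. By the case $k=3$ of (1), these $2k$ fields are independent. Their
degrees sum to
$$ (k+3)+(k-3)(k+1)\,=\,k(k-1)\,=\,\deg f_{2,k}, $$
so they form a basis by Saito's criterion. Now (2) follows from \eqref{EqnA}
and Lemma~\ref{LemTwo}, after extending scalars to $S$.
\end{proof}

\section{Free Products of $2\times2$ Minors}
\label{S:graphs}

We first fix some terms from graph theory. A graph is \emph{chordal} if it has
no induced cycle of length at least $4$. In a chordal graph, an edge which lies
on a cycle lies in a triangle. A \emph{bridge} is an edge lying on no cycle,
and a \emph{leaf} is a vertex with exactly one neighbor. A \emph{star} is a
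connected graph with at least one edge in which some vertex lies on every edge.
The \emph{core} of a graph is obtained by deleting its leaves (once).

The maximal cliques of a connected chordal graph can be ordered
$K_1,\dots,K_r$ so that, for $s\ge2$, the \emph{separator}
$$ \Sigma_s\,=\,K_s\cap(K_1\cup\dots\cup K_{s-1}) $$
is nonempty and lies in a single earlier clique. The sets $\Sigma_s$ are the
minimal vertex separators of the graph. In particular, one of them has size $1$
exactly when the graph has a cut vertex. See \cite{BlP} for these facts.

\begin{Thm}
\label{ThmGraph}
The polynomial $f_G$ is free if and only if
\begin{enumerate}
\item $G$ is chordal;
\item any two nonadjacent vertices have at most three common neighbors; and
\item every edge which lies in no triangle joins a leaf to a vertex of some
triangle.
\end{enumerate}
Suppose these conditions hold and $G$ is connected with at least one edge. Let
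$K_s$ and $\Sigma_s$ be the maximal cliques and separators of its core. Then
$\Derlog(f_G)$ has a basis spanning the direct sum of the representations of
$\SL_2$ listed in Table~\ref{TabBasis}.
\end{Thm}

\begin{table}[ht]
\begin{center}
\begin{tabular}{lcc}
\hline
One summand for & Representation & Degree \\
\hline
the graph $G$ & $\Sym^2V$ & $1$ \\
each vertex & trivial & $1$ \\
each leaf & trivial & $1$ \\
each $s$ with $|\Sigma_s|=1$ & $V$ & $2$ \\
each $s$ with $|\Sigma_s|=2$ & trivial & $3$ \\
each $s$ with $|K_s|=k\ge4$ & $\Sym^{k-4}V$ & $k+1$ \\
\hline
\end{tabular}
\end{center}
\caption{A basis of $\Derlog(f_G)$ for a connected graph.}
\label{TabBasis}
\end{table}

\begin{Remark}
\label{RemComp}
Distinct components of $G$ involve disjoint sets of variables. Hence
$\Derlog(f_G)$ is the direct sum of the modules of the components, with scalars
extended to $S$. An isolated vertex contributes its two constant fields, which
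span a copy of $V$.
\end{Remark}

\subsection{Obstructions to Freeness}
We prove necessity in a form which records where freeness fails, as this will
be needed in \S\ref{S:dualgraphs}. The failure of freeness in case (a) is due to
Yim \cite[Theorem 3.5]{Y}.

\begin{Proposition}
\label{PropObs}
In each of the following cases, $f_G$ is free at no point of the indicated
locus.
\begin{enumerate}
\item[(a)] $Z$ is an induced cycle of length at least $4$. The locus is where
the $v_s$, $s\in Z$, span at most a line.
\item[(b)] $i$ and $j$ are nonadjacent and have four common neighbors. The
locus is $v_i=v_j=0$.
\item[(c)] $ij$ is a bridge and neither $i$ nor $j$ is a leaf. The locus is
$v_i=v_j=0$.
\item[(d)] $Z$ is a component of $G$ which is a star. The locus is where
$v_s=0$ for all $s\in Z$.
\end{enumerate}
If none of these cases occurs, then $G$ satisfies (1)--(3) of
Theorem~\ref{ThmGraph}.
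\end{Proposition}

\begin{proof}
Each locus is irreducible, so it is enough to consider its generic point. In
case (a), use the local coordinates $x_s$ and $z_s=y_s/x_s$. Then $f_G$ is a
unit times the product of the $z_s-z_{s'}$ over the edges of $Z$. This graphic
arrangement is not free, since $Z$ is not chordal \cite{ER}. In case (d), $f_G$
is a unit times $f_Z$. A star has fewer edges than vertices, so $f_Z$ is not
free at the origin by Lemma~\ref{LemDeg}.

For (b) and (c), let $\K$ be the field of rational functions in the $v_s$ with
$s\ne i,j$. Put $S'=\K[x_i,y_i,x_j,y_j]$, let $\fn$ be the ideal of the origin
in $S'$, and let $L=\Derlog(f_G)\otimes_SS'$. We assume that $L_\fn$ is free and
derive a contradiction.

\emph{Case (b).} Let $E$ be the free $S'$--module of tuples
$(\delta_s)_{s\ne i,j}$. Let $P_i$ be the module of pairs consisting of
$\delta_i\in S'\otimes V$ and an element of $E$, subject to
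$$ [\delta_i,v_s]+[v_i,\delta_s]\in(\Delta_{is})\qquad
\text{for every neighbor $s$ of $i$}. $$
Define $P_j$ in the same way. The minors which involve neither $i$ nor $j$ are
units in $S'$, and $ij$ is not an edge. Hence the difference of the two
projections to $E$ gives an exact sequence
\begin{equation}
\label{EqnFour}
0\longrightarrow L\longrightarrow P_i\oplus P_j\longrightarrow E
\longrightarrow\Gamma\longrightarrow0 ,
\end{equation}
which defines $\Gamma$.

The module $P_i$ is obtained by extension of scalars from $\K[x_i,y_i]$. Over
that ring it is the kernel of a map from a free module to
$\bigoplus_s\K[x_i,y_i]/(\Delta_{is})$. The image has positive depth at the
origin, hence projective dimension at most $1$ there. So $P_i$, and likewise
$P_j$, is free at $\fn$. By \eqref{EqnFour}, the projective dimension of
$\Gamma_\fn$ is at most $2$.

The $\Delta_{is}$ are pairwise independent linear forms over $\K$. Thus, away
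from $v_i=0$, at most one of them vanishes, and the corresponding condition can
be solved for $\delta_i$. So $P_i\to E$ is surjective away from $v_i=0$. The
same holds for $j$, and therefore $\Gamma$ is supported at $\fn$.

To see that $\Gamma\ne0$, consider the surjection $E\to(S'/\fn)^4=\K^4$ which
records $a_s=[v_s,\delta_s]$ modulo $\fn$ for four common neighbors $s$. Given
an element of $P_i$, set $v_j=0$ and let $Q$ be the quadratic part of $a_i$ as a
polynomial in $v_i$. Comparing coefficients of $t^2$ in \eqref{EqnEdge} gives
$a_s\equiv Q(v_s)$ modulo $\fn$. So the image of $P_i$ in $\K^4$ lies in the
$3$--dimensional space of values of binary quadratic forms at these four
vectors. The image of $P_j$ lies in the same space. Thus $\Gamma_\fn$ is a
nonzero module of finite length over a regular local ring of dimension $4$. Its
projective dimension is $4$, a contradiction.

\emph{Case (c).} We grade $L$ by the weight under simultaneous scaling of $v_i$
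and $v_j$, and we grade $\cQ'=\cQ\otimes_SS'$ by the degree of the coefficients
in $v_i,v_j$. Since $L_\fn$ is free, $L$ is a graded free module. Let $K$ be
the edge $ij$. By Lemma~\ref{LemTwo}, the rule $\delta\mapsto(a_i,a_j)$ defines
a map $\alpha\colon L\to\cB(K)\otimes_SS'$. By Proposition~\ref{PropClique}(1)
it lifts to a weight-preserving $S'$--linear map
$$ \rho\colon L\to\cQ',\qquad \ev_K\circ\rho=\alpha . $$
The kernel of $\ev_K$ is generated by $Q_0=[v_i,\cdot\,][v_j,\cdot\,]$, which
has weight $2$. Hence $\rho$ is determined by $\alpha$ in weights at most $1$.
In particular $\rho(\xi_Q)=Q$ for constant $Q$, and so by linearity for all
$Q\in\cQ'$.

Let $Z$ be the vertex set of the component of $i$ after the edge $ij$ is
removed, and let $Z'=[n]\setminus Z$. Write $\xi_Q=\xi_Q^Z+\xi_Q^{Z'}$, where
the two terms have nonzero entries only in the indicated columns. The only edge
between $Z$ and $Z'$ is $ij$. So if $Q(v_i)=0$, then $\xi_Q^Z\in L$ by
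\eqref{EqnEdge}, and $\alpha(\xi^Z_Q)=0$. For $Q=[v_i,\cdot\,]\,\ell$ with
$\ell\in V^*$ this field has weight $1$, and hence $\rho(\xi_Q^Z)=0$. As $Q_0$
is an $S'$--linear combination of such forms, $\rho(\xi^Z_{Q_0})=0$. In the same
way $\rho(\xi^{Z'}_{Q_0})=0$. This gives the contradiction
$Q_0=\rho(\xi_{Q_0})=0$.

Finally, suppose that none of (a)--(d) occurs. Then (1) and (2) hold. An edge
which lies in no triangle is a bridge, so one of its ends is a leaf. Suppose
that its other end $i$ lay in no triangle. Then either $i$ is a leaf too, or
every edge at $i$ is a bridge ending in a leaf. In both cases the component of
$i$ is a star, which is excluded. Hence (3) holds.
\end{proof}

\subsection{Gluing along Cliques}

\begin{proof}[Proof of Theorem~\ref{ThmGraph}]
Necessity follows from Proposition~\ref{PropObs}. For the converse,
Remark~\ref{RemComp} lets us assume that $G$ is connected and has an edge. Let
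$H$ be its core. By (1) and (3), $H$ is a nonempty connected chordal graph, and
each of its maximal cliques has at least three vertices. Two distinct maximal
cliques contain a pair of nonadjacent vertices, and every vertex of their
intersection is a common neighbor of this pair. So (2) gives $|\Sigma_s|\le3$.

Let $H_s$ be the union of the complete graphs $K_1,\dots,K_s$. An element of
$\cB(H_s)$ is a pair of elements of $\cB(H_{s-1})$ and $\cB(K_s)$ which agree
on $\Sigma_s$. The restriction $\cB(K_s)\to\cB(\Sigma_s)$ is surjective, because
$\ev_{\Sigma_s}$ is. Denoting its kernel by $N_s$, we obtain an exact sequence
\begin{equation}
\label{EqnGlue}
0\longrightarrow N_s\longrightarrow\cB(H_s)\longrightarrow\cB(H_{s-1})
\longrightarrow0 .
\end{equation}
Number the vertices of $K_s$ so that $\Sigma_s$ lies among the first three. Then
Proposition~\ref{PropClique} gives
$$ N_s\;\simeq\;\ker(\ev_{\Sigma_s})\,\oplus\,(S\otimes\Phi), $$
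where $\Phi=0$ if $|K_s|=3$. Both $N_s$ and $\cB(K_1)$ are free, so $\cB(H)$ is
free by induction.

By Lemma~\ref{LemTwo}, restriction maps $\cA(G)$ to $\cB(H)$. Let $j$ be a leaf
with neighbor $i$, and let $a\in\cB(H)$. Write $a_i=Q(v_i)$ with $Q\in\cQ$. The
polynomials $a_j$ which satisfy \eqref{EqnEdge} are exactly those in
$Q(v_j)+S\Delta_{ij}$. Hence there is an exact sequence
\begin{equation}
\label{EqnLeaf}
0\longrightarrow\bigoplus_{\text{leaves}}S(-1)\longrightarrow\cA(G)
\longrightarrow\cB(H)\longrightarrow0 .
\end{equation}
Thus $\cA(G)$ is free, and so is $\Derlog(f_G)$ by \eqref{EqnA}.

The sequences \eqref{EqnA}, \eqref{EqnGlue} and \eqref{EqnLeaf} are
$\SL_2$--equivariant sequences of graded free modules. They split
equivariantly because $\SL_2$ is reductive. Collecting the generators from
Proposition~\ref{PropClique} gives Table~\ref{TabBasis}.
\end{proof}

\section{The Logarithmic Tangent Bundle and Gale Duality}
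\label{S:gale}

\subsection{Descent to the Grassmannian}
Let $M_{m,n}^\circ$ be the set of matrices of rank $m$. Its complement has
codimension $n-m+1$. Taking row spaces gives a principal $\GL_m$--bundle
$\pi\colon M^\circ_{m,n}\to\Gr(m,n)$. On $M^\circ_{m,n}$ the polynomial $f_\cF$
defines $\pi^{-1}(D_\cF)$, where $D_\cF$ is the union of the Pl\"ucker
hyperplane sections indexed by $\cF$. As $\pi$ is smooth, there is a
$\GL_m$--equivariant exact sequence of sheaves on $M_{m,n}^\circ$,
\begin{equation}
\label{EqnDesc}
0\longrightarrow\cO\otimes\fgl_m\longrightarrow\Derlog(f_\cF)
\longrightarrow\pi^*T_{\Gr(m,n)}(-\log D_\cF)\longrightarrow0 .
\end{equation}

Now let $m=2$, and let $G$ be a graph with at least one edge for which $f_G$ is
free. Apply Lemma~\ref{LemDeg} to a component of $G$ which has an edge. It shows
that the fields of $\fgl_2$ are part of a basis of $\Derlog(f_G)$. Since $\GL_2$
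is reductive, there is an equivariant isomorphism
$$ \Derlog(f_G)\;\simeq\;S\otimes\big(\fgl_2\oplus W(G)\big) $$
for a representation $W(G)$ of $\GL_2$. As a representation of $\SL_2$, $W(G)$
is obtained from Table~\ref{TabBasis} and Remark~\ref{RemComp} by removing one
copy of $\Sym^2V$ and one trivial summand.

\begin{Proposition}
\label{PropBundle}
Let $G$ be as above, and write $W(G)\simeq\bigoplus_\nu\Sym^{k_\nu}V$ as a
representation of $\SL_2$. Then there are integers $d_\nu$ such that
$$ T_{\Gr(2,n)}(-\log D_G)\;\simeq\;\bigoplus_\nu
\big(\Sym^{k_\nu}\cU^*\big)(-d_\nu). $$
For the complete graph on $n\ge4$ vertices, this is the decomposition
\eqref{Eqn0.1}.
\end{Proposition}

\begin{proof}
By \eqref{EqnDesc}, the pull-back of $T(-\log D_G)$ is equivariantly isomorphic
to $\cO\otimes W(G)$. So $T(-\log D_G)$ is the vector bundle associated to
$W(G)$ and the principal bundle $\pi$, which is the frame bundle of $\cU$. An
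irreducible representation of $\GL_2$ of dimension $k+1$ gives $\Sym^k\cU^*$
twisted by a power of $\det\cU^*=\cO(1)$.

For the complete graph, $W(G)$ consists of $\Sym^{n-4}V$ and $n-1$ column Euler
fields. The Euler fields are $\GL_2$--invariant, so they give trivial line
bundles. Let $d$ be the twist of the remaining summand. The anticanonical bundle
of $\Gr(2,n)$ is $\cO(n)$, so comparing determinants gives
$$ n-\binom n2\;=\;(n-3)\Big(\frac{n-4}{2}-d\Big). $$
Hence $d=n-2$.
\end{proof}

\subsection{Symmetric Powers of the Generic Cokernel}
For the rest of this section let $m\ge2$ and $n=m+2$. Let $X=(x_{rj})$ be the
generic $m\times n$ matrix over $R$, and put
$$ C\,=\,\coker\big(X^T\colon R(-1)^m\to R^n\big). $$
The resolution in the next lemma is classical; see \cite[\S A2.6]{E}.

\begin{Lemma}
\label{LemSym}
For $k\ge0$, the module $\Sym^kC$ has a minimal free resolution with terms
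$$ \textstyle\bigwedge^j\C^m\otimes\Sym^{k-j}\C^n\otimes R(-j),
\qquad 0\le j\le\min(k,m). $$
Its projective dimension at a matrix of rank $m-c$ is $\min(k,c)$. The
restriction map $\Sym^kC\to H^0(M^\circ_{m,n},\Sym^kC)$ is an isomorphism.
\end{Lemma}

\begin{proof}
The symmetric algebra of $C$ is the quotient of $R[t_1,\dots,t_n]$ by the $m$
forms $\sum_jx_{rj}t_j$. For a suitable term order their initial terms are the
pairwise coprime monomials $x_{rr}t_r$. So the forms are a regular sequence. The
part of their Koszul complex of degree $k$ in $t$ is the stated resolution.

Let $\fp\subset R$ be a prime ideal such that $X$ has rank $m-c$ over its
residue field. After changes of bases over $R_\fp$, the forms consist of $m-c$
of the variables, together with $c$ linear forms in the other $c+2$ variables
whose coefficients lie in $\fp R_\fp$. The Koszul complex on these $c$ forms is
again acyclic. Its part of degree $k$ is a minimal resolution of
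$(\Sym^kC)_\fp$, and it has length $\min(k,c)$.

The matrices of rank at most $m-c$ have codimension $c(c+2)$. So for $c\ge1$ the
Auslander--Buchsbaum formula gives
$$ \operatorname{depth}\,(\Sym^kC)_\fp\;\ge\;c(c+2)-c\;\ge\;2 . $$
Hence the local cohomology of $\Sym^kC$ along the complement of $M^\circ_{m,n}$
vanishes in degrees $0$ and $1$. This proves the last assertion.
\end{proof}

\subsection{Transfer to $m\times(m+2)$ Matrices}
For a graph $G$ on $[n]$, let $G^*$ be the collection of the complements of its
edges. Every collection of maximal minors of $X$ arises in this way. Passing to
annihilators gives an isomorphism $\Gr(m,n)\simeq\Gr(2,n)$. It preserves
$\cO(1)$, and up to sign it exchanges Pl\"ucker coordinates with complementary
indices. It therefore identifies $D_{G^*}$ with $D_G$.

\begin{Proposition}
\label{PropGale}
Suppose that $G$ has an edge and that $f_G$ is free. With $k_\nu$ and $d_\nu$ as
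in Proposition~\ref{PropBundle}, there is an exact sequence of graded
$R$--modules
\begin{equation}
\label{EqnGale}
0\longrightarrow R(-1)\otimes\fgl_m\longrightarrow\Derlog(f_{G^*})
\longrightarrow\bigoplus_\nu\big(\Sym^{k_\nu}C\big)(-md_\nu-1)
\longrightarrow0 .
\end{equation}
\end{Proposition}

\begin{proof}
Under the identification of the Grassmannians, $\pi$ sends a matrix in
$M^\circ_{m,n}$ to its kernel. Thus $\pi^*\cU=\ker X$, and $\pi^*\cU^*$ is the
restriction of $C$. The $n$ generators of $C$ are pulled back from the
Grassmannian, so they have weight $0$ under scaling of $X$. The bundle
$\pi^*\cO(1)$ has a trivializing section $\tau$ for which the $\Delta_I\tau$ are
the pulled-back Pl\"ucker coordinates. So $\tau$ has weight $-m$. A vector field
of weight $w$ has degree $w+1$. By Proposition~\ref{PropBundle} and
Lemma~\ref{LemSym}, the graded module of sections of the last term of
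\eqref{EqnDesc} is therefore the last term of \eqref{EqnGale}.

The complement of $M^\circ_{m,n}$ has codimension $3$. Hence the reflexive
modules $R$ and $\Derlog(f_{G^*})$ equal their modules of sections over
$M^\circ_{m,n}$, and $H^1(M_{m,n}^\circ,\cO)=0$. Taking sections in
\eqref{EqnDesc} now gives \eqref{EqnGale}.
\end{proof}

\section{The Product of All Maximal Minors}
\label{S:main}

\subsection{$m\times(m+2)$ Matrices}

\begin{Thm}
\label{ThmRes}
For $m\ge2$,
$$ \Derlog(f_{m,m+2})\;\simeq\;R(-1)^{m^2+m+1}\,\oplus\,
\big(\Sym^{m-2}C\big)(-m^2-1). $$
In the minimal free resolution of the second summand, the $j$--th term is
generated in degree $m^2+1+j$ and has rank
$$ \binom mj\binom{2m-1-j}{m+1},\qquad 0\le j\le m-2 . $$
At a matrix of rank $m-c$, the projective dimension of $\Derlog(f_{m,m+2})$ is
$\min(c,m-2)$. In particular, for $m\ge3$ the polynomial $f_{m,m+2}$ is free
exactly at the matrices of rank $m$.
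\end{Thm}

\begin{proof}
Apply Proposition~\ref{PropGale} to the complete graph. By \eqref{Eqn0.1}, the
last term of \eqref{EqnGale} is
$$ R(-1)^{m+1}\oplus(\Sym^{m-2}C)(-m^2-1). $$
We claim that the sequence splits. If $\delta\in\Derlog(f_{m,m+2})$, then
$(\delta_1,\dots,\delta_{m+1})$ is logarithmic for the maximal minors of the
first $m+1$ columns. This defines an $R$--linear map
$$ \Derlog(f_{m,m+2})\longrightarrow R\otimes\Derlog(f_{m,m+1}), $$
where the tensor product is over the coordinate ring of $M_{m,m+1}$. By
Example~\ref{ExBM}, it carries $R\otimes\fgl_m$ isomorphically onto a direct
summand. Projecting to that summand splits \eqref{EqnGale}. The remaining
assertions follow from Lemma~\ref{LemSym} with $k=m-2$.
\end{proof}

\subsection{Matrices of Arbitrary Size}
We can now prove the conjecture of \cite{J}.

\begin{Thm}
\label{ThmMain}
Let $1\le m<n$. Then $f_{m,n}$ is free if and only if $m\le2$ or $n=m+1$.

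More generally, suppose that $m\ge3$ and that $\cF$ contains all $m$--element
subsets of some set $J\subset[n]$ with $|J|=m+2$. Then $f_\cF$ is not free at
any matrix whose columns indexed by $J$ fail to span $\C^m$.
\end{Thm}

\begin{Remark}
The matrices in the second statement form a set of codimension $3$. This is the
least possible codimension of a nonfree locus, since a reflexive module on a
smooth variety is free in codimension $2$. The statement also shows that for
$m\ge3$ the polynomial $f_{m,m+2}$ cannot be made free by adding columns and
multiplying by further maximal minors.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The polynomial $f_{1,n}$ defines a normal crossing divisor. The case $m=2$ is
Yim's theorem, which is contained in Theorem~\ref{ThmGraph}, and the case
$n=m+1$ is Example~\ref{ExBM}. All other sizes have $m\ge3$ and $n\ge m+2$, so
it remains to prove the second statement.

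The locus in that statement is irreducible. At a general point $X_0$ of it, the
columns indexed by $J$ are general vectors in a hyperplane of $\C^m$, and the
other columns are general vectors in $\C^m$. A set $I\not\subset J$ of $m$
columns contains at most $m-1$ columns from $J$, so $\Delta_I(X_0)\ne0$. Hence,
near $X_0$, the polynomial $f_\cF$ is a unit times the pull-back of $f_{m,m+2}$
under the projection to the columns indexed by $J$. The image of $X_0$ has rank
$m-1$, and $f_{m,m+2}$ is not free there by Theorem~\ref{ThmRes}. So $f_\cF$ is
not free at $X_0$. Since the nonfree locus is closed, the statement follows.
\end{proof}

\begin{Corollary}
\label{CorAll}
The union of all Pl\"ucker coordinate hyperplane sections of $\Gr(m,n)$ is free
at every point if and only if $\min(m,n-m)\le2$. The product of the minors of
all sizes of a generic $p\times q$ matrix is free if and only if
$\min(p,q)\le2$.
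\end{Corollary}

\begin{proof}
Suppose that $\min(m,n-m)\le2$. By the duality $\Gr(m,n)\simeq\Gr(n-m,n)$ we may
assume $m\le2$, and then freeness descends from $f_{m,n}$ along $\pi$. If
$m\ge3$ and $n\ge m+3$, the matrix $X_0$ in the preceding proof has rank $m$. So
the divisor is not free at $\pi(X_0)$.

For the second assertion take $m=p$ and $n=p+q$. On the chart of $\Gr(m,n)$
given by the matrices $(I_p\,|\,Y)$, the nonconstant Pl\"ucker coordinates are,
up to sign, the minors of $Y$ of all sizes. The translates of this chart under
permutations of the columns cover $\Gr(m,n)$. So the second assertion is
equivalent to the first.
\end{proof}

\section{Free Products of Maximal Minors of $m\times(m+2)$ Matrices}
\label{S:dualgraphs}

We finish by deciding which of the polynomials $f_{G^*}$ are free. A graph is
\emph{$2$--connected} if it is connected, has at least three vertices, and has
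no cut vertex.

\begin{Thm}
\label{ThmDual}
Let $m\ge3$, and let $G$ be a graph on $n=m+2$ vertices with at least one edge.
Then $f_{G^*}$ is free if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $G$ is a star with $m+1$ edges;
\item[(ii)] $G$ is connected, and its core is a $2$--connected chordal graph
with no clique of five vertices.
\end{enumerate}
\end{Thm}

\begin{Example}
For $3\times5$ matrices there are ten nonempty free collections, up to
permutation of the columns. Case (i) gives one. In case (ii), the core is a
triangle for two graphs, has four vertices for three graphs, and has five
vertices for four graphs. In particular, the product of any nine of the ten
maximal minors is free. No product of three is free, in agreement with the
computation in \cite{JW}.
\end{Example}

\begin{proof}[Proof of Theorem~\ref{ThmDual}]
Suppose first that some vertex lies on every edge of $G$. Then $G^*$ is a
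collection of maximal minors of an $m\times(m+1)$ submatrix. By
Example~\ref{ExBM} it is free exactly in case (i), and case (ii) cannot occur.
From now on we assume that there is no such vertex. Thus every column belongs to
some member of $G^*$.

Suppose that (ii) holds. Then $G$ satisfies (1) and (3) of
Theorem~\ref{ThmGraph}. It also satisfies (2): in a chordal graph the common
neighbors of two nonadjacent vertices form a clique, so four of them would give
a clique of five vertices. By Table~\ref{TabBasis}, $\SL_2$ acts trivially on
$W(G)$. So all $k_\nu$ are zero in \eqref{EqnGale}, and $f_{G^*}$ is free.

Conversely, suppose that $f_{G^*}$ is free. By Lemma~\ref{LemDeg}, $G$ has at
least $n$ edges, so it contains a cycle. We first exclude the case in which $G$
is itself an $n$--cycle. In that case Lemma~\ref{LemDeg} gives $mn$ independent
linear logarithmic fields. A linear field has the form
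$\delta_j=\sum_kA_{jk}v_k$ with $A_{jk}\in\fgl_m$. If it is logarithmic, then so
are its weight components for the torus which rescales the columns.

Let $j\ne k$. Some edge contains $k$ but not $j$, so some $I\in G^*$ contains
$j$ but not $k$. The component given by $A_{jk}$ sends $\Delta_I$ to the
determinant in which $v_j$ is replaced by $A_{jk}v_k$. This does not involve
$v_j$, so it is divisible by $\Delta_I$ only if $A_{jk}=0$. Thus
$\delta_j=A_{jj}v_j$ for all $j$. If $ij$ is an edge, then some $I\in G^*$
contains both $i$ and $j$. Setting $v_i=v_j=v$ in
$\delta(\Delta_I)\in(\Delta_I)$ gives $(A_{ii}-A_{jj})v\wedge v=0$ for all $v$.
Hence $A_{ii}-A_{jj}$ is a scalar. The linear logarithmic fields therefore form
a space of dimension at most $m^2+n-1$. This is less than $mn$, a contradiction.

Since $f_{G^*}$ is free, the divisor $D_{G^*}=D_G$ is free at every point of the
Grassmannian. Hence $f_G$ is free at every matrix of rank $2$. Each locus in
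Proposition~\ref{PropObs} would contain such a matrix. In case (a) this is
because $G$ is not an $n$--cycle, so some vertex lies outside $Z$. In cases (b)
and (c) it is because $n\ge5$. In case (d) it is because $G$ has a cycle, which
lies outside $Z$. So none of (a)--(d) occurs, and $f_G$ is free by
Theorem~\ref{ThmGraph}.

We may now use \eqref{EqnGale}. By Lemma~\ref{LemDeg}, the fields of $\fgl_m$
are part of a basis of $\Derlog(f_{G^*})$, so the last term of \eqref{EqnGale}
is free. By Lemma~\ref{LemSym} every $k_\nu$ is zero; that is, $\SL_2$ acts
trivially on $W(G)$. An isolated vertex would contribute $V$ to $W(G)$, and a
second component with an edge would contribute $\Sym^2V$. So $G$ is connected.
By Table~\ref{TabBasis}, its core has no separator of size $1$ and no clique of
five vertices. The core is chordal and contains a triangle, by
Theorem~\ref{ThmGraph}. This is condition (ii).
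\end{proof}

\end{document}
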